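\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{The Weisfeiler--Leman Dimension of Detecting Sparse Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The detection dimension of a pattern graph $H$ is the least $k$ such that the
$k$-dimensional Weisfeiler--Leman algorithm distinguishes all graphs that
contain $H$ as a subgraph from all graphs that do not. The corresponding
dimension for counting copies of $H$ is known for every pattern, but for
detection only dimension one has been characterized.

We prove that the detection dimension is $\Omega(\tw(H))$ for all planar
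patterns, for all patterns of bounded degree, and more generally for all
patterns that exclude a fixed topological minor. For square grids and walls
we show that it is linear in the number of vertices, which is optimal.
\end{abstract}

\section{Introduction}

The $k$-dimensional \emph{Weisfeiler--Leman algorithm} ($k$-WL) compares two
graphs by repeatedly refining a coloring of their $k$-tuples of vertices. It
is a basic tool in isomorphism testing, it has the distinguishing power of
counting logic with $k+1$ variables~\cite{CFI}, and it bounds the power of
higher-order graph neural networks~\cite{Morris}. In all three settings one
would like to know which subgraphs the algorithm can see. F\"urer~\cite{Furer}
studied this for cycles and cliques. Arvind, Fuhlbr\"uck, K\"obler and
Verbitsky~\cite{AFKV} posed the problem for arbitrary patterns, in a counting
version and in a detection version.

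To state the latter, write $G\equiv_k G'$ if $k$-WL does not distinguish $G$
from $G'$. An \emph{embedding} of $H$ into $G$ is an injective map
$V(H)\to V(G)$ that sends edges to edges. We say that $G$ \emph{contains} $H$
if there is one. The \emph{detection dimension} of the \emph{pattern} $H$ is
\[
\dim(H):=\min\big\{k\ge 1 \;\big|\; \text{if $G\equiv_k G'$ and $G$ contains
$H$, then $G'$ contains $H$}\big\}.
\]
Always $\dim(H)\le |V(H)|$. The patterns with $\dim(H)\le k$ form the class
$\mathcal R(k)$ of~\cite{AFKV}, and the problem is to describe these classes.

The counting version has been solved. Neuen~\cite{Neuen} and Lanzinger and
Barcel\'o~\cite{LB} showed that $k$-WL determines the number of copies of $H$
exactly if all homomorphic images of $H$ have treewidth at most $k$. Much less
is known about detection. Arvind et al.\ determined $\mathcal R(1)$. They also
showed that $\mathcal R(2)$ contains no graph with a unique $4$-clique and,
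following Dawar~\cite{Dawar}, that each $\mathcal R(k)$ contains only finitely
many cycles. A first step towards a general description would be to answer the
following question.

\medskip\noindent
\textbf{Treewidth Question.} Is the treewidth of the patterns in
$\mathcal R(k)$ bounded in terms of $k$?

\medskip
The theorem on counting does not answer it, because two different numbers of
copies may both be positive. Detection can indeed be far easier than counting.
Matchings have homomorphic images of unbounded treewidth, and yet their
detection dimension is bounded, by a theorem of Anderson, Dawar and
Holm~\cite{ADH}. The usual source of lower bounds is the construction of Cai,
F\"urer and Immerman~\cite{CFI}. It destroys one intended copy of $H$, but it
also duplicates vertices, and a pattern that can be folded, such as a
bipartite one, may then reappear elsewhere.

\subsection*{Our contribution}

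We answer the Treewidth Question, with a linear bound, for every class of
patterns that excludes a topological minor. This covers planar graphs, all
other proper minor-closed classes, and graphs of bounded degree. Let
$\del_t(H)$ be the least number of vertices whose deletion from $H$ leaves a
graph of treewidth at most $t$.

\begin{theorem}\label{thm:main}
For every graph $F$ there are $t\in\mathbb N$ and $\gamma>0$ such that every
pattern $H$ that contains no subdivision of $F$ satisfies
\[
\dim(H)\ \ge\ \gamma\cdot\max\{\tw(H),\ \del_t(H)\}.
\]
\end{theorem}

The second term can be much larger than the first, and it often determines the
dimension up to a constant factor.

\begin{theorem}\label{thm:grids}
The $(n\times n)$-grid and the wall of order $n$ have detection dimension
$\Theta(n^2)$.
\end{theorem}

By comparison, dimension $n$ suffices to count the homomorphisms from the
$(n\times n)$-grid~\cite{Dvorak}. Both theorems follow from a general result,
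Theorem~\ref{thm:general}, whose witnesses have only $O(|V(H)|)$ vertices. Our
proof does not cover arbitrary patterns with large clique subdivisions, and
for those the Treewidth Question remains open.

The proof uses a technique of Chen, Grohe and Lin~\cite{CGL}. To show that
embedding grids and walls is W[1]-hard, they keep a single copy of a set of
pattern vertices, called a frame, replicate the other vertices, and prove by
counting that every embedding covers the frame. Their frames are defined by
endomorphisms and verified separately for grids and for walls. Ours are the
central parts of smallest protrusion decompositions~\cite{Meta,Kim}. We do not
show that embeddings respect the intended roles of the vertices. Instead,
every embedding yields another smallest frame of $H$, and we show that this
frame would make $H$ too dense. The gadget that forces the density combines
linear equations that are hard for counting logic~\cite{ABD,AD} with partition
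systems of the kind used by Feige~\cite{Feige} and by Hazan, Safra and
Schwartz~\cite{HSS}.

\subsection*{Organization of the paper}

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:eq} builds the
gadget. In Section~\ref{sec:frames} we introduce frames, find room for the
gadget in every sparse pattern, and prove the general lower bound.
Section~\ref{sec:apps} derives the two theorems above, and
Section~\ref{sec:con} discusses what is left open.

\section{Preliminaries}\label{sec:pre}

Graphs are finite, simple and undirected, and $[n]:=\{1,\dots,n\}$. We use two
standard facts on treewidth. It does not increase when we take a minor. And if
two graphs of treewidth at most $t$ are glued along a clique, the result has
treewidth at most $t$.

Let $A\subseteq V(H)$. A \emph{piece} of $A$ is the vertex set $K$ of a
component of $H-A$. Its \emph{boundary} $\partial K$ is the set of vertices of
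$A$ that have a neighbor in $K$. The graph $H\langle K\rangle$ arises from
$H[K\cup\partial K]$ by making $\partial K$ a clique.

The \emph{bijective $(k+1)$-pebble game} on two graphs $G_0,G_1$ of the same
order is played with $k+1$ pairs of pebbles, initially off the board. In each
round Spoiler picks up a pair, Duplicator chooses a bijection
$f\colon V(G_0)\to V(G_1)$, and Spoiler places the pair on $z$ and $f(z)$ for
a vertex $z$ of his choice. Duplicator wins if after every round the pebbled
pairs form a partial isomorphism. We need only the following description of
$\equiv_k$.

\begin{theorem}[\cite{CFI,Hella}]\label{thm:game}
Let $k\ge1$. Then $G_0\equiv_k G_1$ if and only if Duplicator has a winning
strategy in the bijective $(k+1)$-pebble game on $G_0$ and $G_1$.
\end{theorem}

Throughout Sections~\ref{sec:eq} and~\ref{sec:frames} we fix an integer
$d\ge1$, which will bound the density of the pattern. We also fix
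\[
h:=(d+1)^2,\qquad \text{a prime } q\ge 16h^3,\qquad D:=3hq,\qquad
p:=3(d+2)D^{q-1}.
\]

\section{From Linear Equations to Overlapping Sets}\label{sec:eq}

We need a linear system that is locally consistent but far from solvable, even
if each variable may take several values. The first two lemmas are standard in
spirit (see~\cite{AD} for $\F_2$), and we include their short proofs.

\begin{lemma}\label{lem:system}
There is a $\delta>0$, depending only on $d$, such that for every positive
multiple $m$ of $D$ there is a system of $m$ equations over $\F_q$ with the
following properties.
\begin{enumerate}
\item[(E1)] Each equation $e$ has the form $u+v+w=b_e$ with three distinct
variables, and each variable occurs in exactly $D$ equations.
\item[(E2)] For any $j\le\delta m$ equations, at least $j/2$ variables occur
in exactly one of them.
\item[(E3)] If each variable is given a list of at most $h$ values, then at
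most $m/2$ equations have a solution with values from the lists.
\end{enumerate}
\end{lemma}

\begin{proof}
Take three groups of $m/D$ variables. For each group choose, independently and
uniformly, a $D$-to-one map from the equations to the group. These maps
determine the left-hand sides, and (E1) holds.

Let $\delta\le 1/(2D)$. Fix $j$ equations, where $1\le j\le\delta m$, and
reveal their $3j$ occurrences of variables one by one. Given the past, an
occurrence repeats an earlier variable with probability at most
$jD/(m-j)\le 2jD/m$. If fewer than $j/2$ variables occur exactly once, then
fewer than $7j/4$ variables occur at all, so there are more than $5j/4$
repetitions. The probability that this happens for some $j$ equations is at
most
\[
\binom mj\,2^{3j}\Big(\frac{2jD}{m}\Big)^{5j/4}
\le\Big(24\,(2D)^{5/4}\,(j/m)^{1/4}\Big)^j .
\]
For small enough $\delta$ this is at most $4^{-j}$. Summing over $j$, we find
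left-hand sides that satisfy (E2).

Now choose the $b_e$ independently and uniformly. It suffices to consider
lists of exactly $h$ values. For fixed lists, each equation has a solution
from the lists with probability at most $h^3/q\le1/16$. So more than $m/2$
equations have one with probability at most $2^m16^{-m/2}=2^{-m}$. The number
of choices for the lists is at most $q^{3hm/D}=q^{m/q}<2^m$. Hence some
right-hand sides satisfy (E3).
\end{proof}

Fix such a system. For $\lambda\in\F_q^m$ let $f_\lambda$ be the linear
combination of the left-hand sides with coefficients $\lambda$. For a set $X$
of at most $\delta m/4$ variables, let $\Lambda_X$ consist of all $\lambda$
with at most $\delta m$ nonzero entries such that $f_\lambda$ involves only
variables of $X$. An assignment $\alpha\colon X\to\F_q$ is \emph{good} if
$f_\lambda(\alpha)=\sum_e\lambda_eb_e$ for all $\lambda\in\Lambda_X$. Clearly,
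restrictions of good assignments are good, and a good assignment satisfies
every equation whose three variables lie in its domain.

\begin{lemma}\label{lem:good}
The empty assignment is good. If $X\subseteq X'$ and $|X'|\le\delta m/4$, then
every good assignment on $X$ extends to a good assignment on $X'$.
\end{lemma}

\begin{proof}
If $\lambda$ has $j\le\delta m$ nonzero entries, then $f_\lambda$ involves at
least $j/2$ variables by (E2). Thus $\Lambda_\emptyset=\{0\}$, which gives the
first claim. Moreover, every $\lambda\in\Lambda_{X'}$ has at most
$2|X'|\le\delta m/2$ nonzero entries. It follows that $\Lambda_{X'}$ is a
vector space and that $\lambda\mapsto f_\lambda$ is injective on it.

Let $\alpha$ be good on $X$. We have a linear functional
$f_\lambda\mapsto\sum_e\lambda_eb_e$ on $\{f_\lambda\mid
\lambda\in\Lambda_{X'}\}$. We have a second one, evaluation at $\alpha$, on
the linear forms in $X$. The two spaces intersect in
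$\{f_\lambda\mid\lambda\in\Lambda_X\}$, and there the functionals agree. So
they have a common extension to all linear forms in $X'$. This extension is
evaluation at a good assignment that extends $\alpha$.
\end{proof}

\begin{definition}\label{def:blocks}
For every variable $v$, let $U_v$ be a separate copy of the set of pairs
$(g,i)$ with $g\colon\F_q\to[D]$ and $i\in[d+2]$. Number the equations that
contain $v$ by $1,\dots,D$, and let $\nu_v(e)$ be the number of $e$. Put
\[
P_{v,e}:=\{(g,i)\in U_v\mid g(0)=\nu_v(e)\},\qquad
Y_e:=\bigcup_{v\text{ in }e}P_{v,e},\qquad Y:=\bigcup_vU_v .
\]
The additive group of $\F_q$ acts on $U_v$ by $(g,i)+x:=(g',i)$, where
$g'(z):=g(z-x)$. For $y\in U_v$ and an assignment $\sigma$ defined on $v$ we
write $y+\sigma:=y+\sigma(v)$.
\end{definition}

The $m$ sets $Y_e$ partition $Y$, and each has $p$ elements. Once they are
shifted by solutions of the equations, they must overlap heavily.

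\begin{lemma}\label{lem:overlap}
Suppose that for more than $m/2$ equations $e$ we are given a solution
$\sigma_e$ of $e$. Then for some $h$ of these equations the sets
$Y_e+\sigma_e$ have at least $d+2$ common elements.
\end{lemma}

\begin{proof}
Give each variable $v$ the list of all values $\sigma_e(v)$, where $e$ ranges
over the given equations containing $v$. By (E3), some list has more than $h$
values. So there are equations $e_1,\dots,e_h$ containing a variable $v$ for
which the values $x_j:=\sigma_{e_j}(v)$ are distinct. Choose $g$ with
$g(x_j)=\nu_v(e_j)$ for all $j\in[h]$. Since
\[
P_{v,e}+x=\{(g',i)\in U_v\mid g'(x)=\nu_v(e)\},
\]
the $d+2$ elements $(g,i)$ lie in all the sets $Y_{e_j}+\sigma_{e_j}$.
\end{proof}

\section{Frames and Anchors}\label{sec:frames}

\subsection{Frames of sparse patterns}

\begin{definition}
Let $\emptyset\ne Z\subseteq A\subseteq V(H)$. A graph $L$ on $Z$ is a
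\emph{link graph} of $H$ if the edges in $E(L)\setminus E(H)$ can be assigned
to pairwise distinct pieces of $A$ so that both ends of each such edge lie in
the boundary of its piece. The pattern $H$ is \emph{$d$-sparse} if all its
link graphs, for all $Z$ and $A$, have average degree at most $d$.
\end{definition}

Nonempty subgraphs of link graphs are link graphs. The following counting
argument is familiar from kernelization; compare~\cite{Kim}.

\begin{lemma}\label{lem:sparse}
Let $H$ be $d$-sparse and $Z\subseteq A\subseteq V(H)$. At most $d|Z|/2$
pieces $K$ of $A$ satisfy $|\partial K\cap Z|\ge d+2$. In particular, any
$d+2$ vertices lie together in the boundaries of fewer than $h$ pieces.
\end{lemma}

\begin{proof}
Start with the edgeless graph on $Z$ and treat these pieces one by one. A link
graph contains no $K_{d+2}$. So $\partial K\cap Z$ contains two vertices that
are not yet adjacent, and we join them by an edge assigned to $K$. The final
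link graph has one edge for each piece, and it has at most $d|Z|/2$ edges. For
the second claim note that $d(d+2)/2<h$.
\end{proof}

\begin{definition}
A set $A\subseteq V(H)$ is a \emph{$t$-frame} of $H$ if every piece $K$ of $A$
satisfies
\begin{enumerate}
\item[(F1)] $|\partial K|\le t$,
\item[(F2)] $\tw(H\langle K\rangle)\le t$.
\end{enumerate}
\end{definition}

The set $V(H)$ is always a $t$-frame. If $A$ is a $t$-frame, then $H-A$ has
treewidth at most $t$. Also, $H$ is a subgraph of the graph obtained by gluing
the graphs $H\langle K\rangle$ to a clique on $A$. Therefore
\begin{equation}\label{eq:frame}
\del_t(H)\le|A|\qquad\text{and}\qquad\tw(H)\le\max\{t,|A|\}.
\end{equation}

\begin{lemma}\label{lem:large}
Let $r\ge2$ and $t=2dr^2$. Let $A$ be a smallest $t$-frame of a $d$-sparse
pattern $H$. Then at least half of the vertices of $A$ lie in a boundary of
size at least $r$.
\end{lemma}

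\begin{proof}
We may assume $A\neq\emptyset$. Let $\Gamma$ arise from $H[A]$ by turning
every boundary of size less than $r$ into a clique. Let each piece $K$ with
$2\le|\partial K|<r$ choose a uniformly random pair from $\partial K$. These
pairs and the edges of $H[A]$ form a link graph, which includes each edge of
$\Gamma$ with probability at least $1/r^2$. Hence $\Gamma$ has average degree
at most $dr^2$, and at least half of its vertices have degree at most $t$.

Suppose that such a vertex $x$ lies in no boundary of size at least $r$. When
we remove $x$ from $A$, the vertex $x$ and the pieces $K$ with
$x\in\partial K$ merge into one piece $K'$. The other pieces and their
boundaries do not change. The boundary of $K'$ is the neighborhood of $x$ in
$\Gamma$, so (F1) holds. The graph $H\langle K'\rangle$ is a subgraph of the
graph obtained by gluing those $H\langle K\rangle$ to a clique on
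$\partial K'\cup\{x\}$. This clique has at most $t+1$ vertices, so (F2) holds
too. Thus $A\setminus\{x\}$ is a smaller $t$-frame, a contradiction.
\end{proof}

\subsection{Making room for the gadget}

The remaining constants again depend only on $d$:
\begin{gather*}
\Delta:=32d(d+2),\qquad s:=p+16\Delta^2p,\qquad r:=(8h+1)s,\qquad t:=2dr^2,\\
M:=40h(t+1),\qquad \eta:=1/(4hrM^t).
\end{gather*}
We fix a $d$-sparse pattern $H$. Let $\mathcal A$ be the set of its smallest
$t$-frames and let $a$ be their size. Up to Theorem~\ref{thm:general} we
assume that $\eta a\ge10D$.

We first look for a boundary size that is much more frequent than all larger
ones. For $A\in\mathcal A$ let $n_j(A)$ be the number of $j$-element sets that
are contained in the boundary of some piece of $A$. Put
$\mu_j:=\min_{A\in\mathcal A}n_j(A)$. Lemma~\ref{lem:large} gives
$\mu_r\ge a/(2r)$, and (F1) gives $\mu_{t+1}=0$. Let $\rho$ be the least
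$j\ge r$ with $\mu_j\ge M\mu_{j+1}$. Then $\rho\le t$, and by the minimality
of $\rho$,
\begin{equation}\label{eq:mu}
\mu_\rho\ge\mu_r/M^t\ge a/(2rM^t).
\end{equation}
Define
\[
\mathcal B:=\{A\in\mathcal A\mid n_{\rho+1}(A)=\mu_{\rho+1}\}
\qquad\text{and}\qquad \beta:=(\rho+1)\mu_{\rho+1}\le\mu_\rho/(40h).
\]
A piece, and also its boundary, is \emph{critical} if the boundary has exactly
$\rho$ vertices, and \emph{big} if it has more. Let $A\in\mathcal B$. Every
vertex and every $\rho$-element subset of a big boundary lies in a
$(\rho+1)$-element subset of that boundary. Hence
\begin{equation}\label{eq:beta}
\text{at most $\beta$ vertices and at most $\beta$ sets of size $\rho$ lie in
big boundaries of $A$.}
\end{equation}
Consequently $A$ has at least $\mu_\rho-\beta\ge\mu_\rho/2$ distinct critical
boundaries.

The gadget will move some vertices of the critical boundaries, and this
creates new candidates for boundaries. So we count critical boundaries in a
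way that tolerates moving a few vertices.

\begin{definition}
Let $c\le\rho$. A \emph{$c$-cover} of $A\in\mathcal B$ is a family of
$c$-element subsets of $A$, called \emph{anchors}, such that every critical
boundary of $A$ contains an anchor. Let $\tau_c$ be the least size of a
$c$-cover of any $A\in\mathcal B$.
\end{definition}

\begin{lemma}\label{lem:flat}
There is a $c$ with $2s\le c\le\rho$ such that $N:=\tau_c$ satisfies
\[
\tau_{c-s}\ge\tfrac78N,\qquad N\ge\eta a,\qquad\beta\le N/20 .
\]
\end{lemma}

\begin{proof}
The smallest $\rho$-cover of $A$ is the family of its critical boundaries, so
$\tau_\rho\ge\mu_\rho/2>0$. For $d+2\le c\le\rho$, an anchor lies in fewer
than $h$ boundaries by Lemma~\ref{lem:sparse}. Hence $\tau_c\ge\tau_\rho/h$.

Note that $\rho-8hs\ge s\ge d+2$. If
$\tau_{\rho-(i+1)s}<\frac78\tau_{\rho-is}$ held for all $0\le i<8h$, we would
get
\[
\tau_{\rho-8hs}<(7/8)^{8h}\tau_\rho<2^{-h}\tau_\rho<\tau_\rho/h,
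\]
which is impossible. So the first inequality holds with $c=\rho-is$ for some
$i<8h$. The other two follow from $N\ge\tau_\rho/h\ge\mu_\rho/(2h)$, together
with \eqref{eq:mu} and the bound on $\beta$.
\end{proof}

From now on we fix this $c$, a frame $A\in\mathcal B$, and a $c$-cover
$\mathcal Q$ of $A$ with $N$ anchors. Let $m$ be the largest multiple of $D$
with $m\le N/2$. Since $N\ge10D$, we have
\begin{equation}\label{eq:m}
m\ge 2N/5 .
\end{equation}

\begin{lemma}\label{lem:sites}
There are distinct anchors $Q_1,\dots,Q_m\in\mathcal Q$ and pairwise disjoint
$p$-element sets $Y_e\subseteq Q_e$, for $e\in[m]$, whose union $Y$ has the
following properties.
\begin{enumerate}
\item[(Y1)] $Y$ meets no big boundary.
\item[(Y2)] Every anchor in $\mathcal Q$ contains at most $s$ vertices of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the set of vertices that lie in more than $\Delta$ anchors, so that
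$|Z|\le Nc/\Delta$. Call an anchor \emph{heavy} if more than $c/2$ of its
vertices are in $Z$.

\medskip\noindent\textit{Claim.} At most $N/8$ anchors are heavy.

\medskip\noindent\textit{Proof of the claim.}
As $\mathcal Q$ is minimal, each anchor lies in a critical boundary that
contains no other anchor. So the anchors are contained in the boundaries of
pairwise distinct pieces. Form $Z'\subseteq Z$ by keeping each vertex
independently with probability $4(d+2)/c\le1$. The expected number of vertices
of $Z'$ in a heavy anchor is at least $2(d+2)\ge6$. By Chernoff's bound, there
are at least $d+2$ of them with probability at least $1-\exp(-6/8)>1/2$. Apply
Lemma~\ref{lem:sparse} to $Z'$ and take expectations. The number of heavy
anchors is then at most
\[
d\cdot\mathbb E|Z'|\le d\cdot\frac{4(d+2)}c\cdot\frac{Nc}\Delta=\frac N8 .
\tag*{$\dashv$}
\]

We choose the pairs $(Q_e,Y_e)$ greedily, keeping $Y$ disjoint from $Z$.
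Suppose that fewer than $m$ pairs have been chosen and that the current union
$Y$ satisfies (Y1) and (Y2). Call an anchor \emph{full} if it contains more
than $s-p$ vertices of $Y$. As $|Y|\le pN/2$, the number of full anchors is at
most $\Delta|Y|/(s-p)\le N/(32\Delta)$.

A vertex outside $Z$ is \emph{blocked} if it lies in $Y$, in a big boundary,
or in a full anchor. By \eqref{eq:beta} and $c\ge32\Delta p$, the number of
blocked vertices is at most
\[
\frac{pN}2+\frac N{20}+\frac{cN}{32\Delta}\le\frac{cN}{16\Delta}.
\]
Each of them lies in at most $\Delta$ anchors. At least $3N/8$ anchors are
neither heavy nor already chosen, so one of these contains at most $c/6$
blocked vertices. It therefore has at least $c/2-c/6\ge p$ vertices that are
outside $Z$ and not blocked. Take this anchor and $p$ of these vertices as the
next pair. Then (Y1) still holds. So does (Y2), since full anchors receive no
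new vertex and the others receive at most $p$.
\end{proof}

Take a system of $m$ equations from Lemma~\ref{lem:system}, indexed by $[m]$.
Identify each set $Y_e$ of Lemma~\ref{lem:sites} with the set $Y_e$ of
Definition~\ref{def:blocks}, by any bijection. The sets $U_v$ are now disjoint
subsets of $A$. For $y\in U_v$ put $\var(y):=\{v\}$. For $y\in A\setminus Y$
put $\var(y):=\emptyset$ and $y+\sigma:=y$ for all $\sigma$. For a piece $K$
of $A$ put $\var(K):=\bigcup_{y\in\partial K}\var(y)$. By (F1),
$|\var(K)|\le t$.

\subsection{The two host graphs}

For every critical piece $K$ of $A$ fix an anchor $Q(K)\in\mathcal Q$ with
$Q(K)\subseteq\partial K$. If $Q(K)=Q_e$, we say that $K$ \emph{belongs to}
the equation $e$. In that case $Y_e\subseteq\partial K$, so $\var(K)$ contains
the three variables $u,v,w$ of $e$.

\begin{definition}\label{def:host}
Let $i\in\{0,1\}$ and let $K$ be a piece of $A$. An assignment
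$\sigma\colon\var(K)\to\F_q$ is \emph{$i$-admissible} for $K$ if either $K$
belongs to no equation, or $K$ belongs to $e$ and
$\sigma(u)+\sigma(v)+\sigma(w)=i\cdot b_e$. The graph $G_i$ is defined as
follows.
\begin{enumerate}
\item[(G1)] Its vertex set is the union of $A$ and the sets
$K^\sigma:=K\times\{\sigma\}$, for all pieces $K$ and all $\sigma$ that are
$i$-admissible for $K$.
\item[(G2)] For $yy'\in E(H[A])$ and every assignment $\sigma$ to all
variables, $y+\sigma$ and $y'+\sigma$ are adjacent.
\item[(G3)] For $xx'\in E(H[K])$, the vertices $(x,\sigma)$ and $(x',\sigma)$
of $K^\sigma$ are adjacent.
\item[(G4)] For $xy\in E(H)$ with $x\in K$ and $y\in A$, the vertex
$(x,\sigma)$ of $K^\sigma$ is adjacent to $y+\sigma$.
\end{enumerate}
There are no further edges.
\end{definition}

Thus $K^\sigma$ is a copy of $K$ attached to the shifted boundary
$\partial K+\sigma$. Both graphs have at most $q^t|V(H)|$ vertices. The zero
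assignment is $0$-admissible for every piece, so $G_0$ contains $H$.

\begin{lemma}\label{lem:equiv}
If $k\ge1$ and $(k+1)t\le\delta m/4$, then $G_0\equiv_kG_1$.
\end{lemma}

\begin{proof}
For a vertex $z=(x,\sigma)$ of $K^\sigma$ put $\var(z):=\var(K)$. If $\alpha$
is defined on $\var(K)$, put $z+\alpha:=(x,\sigma+\alpha|_{\var(K)})$. For
$z\in A$ both notions have been defined already. We make two observations.

First, let $\alpha$ be a good assignment whose domain includes a set $S$ of
variables. Then $z\mapsto z+\alpha$ maps the vertices of $G_0$ with
$\var(z)=S$ bijectively to the vertices of $G_1$ with $\var(z)=S$. This is
clear for vertices in $A$ and for pieces that belong to no equation. If $K$
belongs to $e$ and $\var(K)=S$, then $\alpha$ satisfies $e$. So adding
$\alpha$ maps the $0$-admissible assignments bijectively to the $1$-admissible
ones.

Second, let $\alpha$ be good and defined on $\var(z)\cup\var(z')$. Then $z,z'$
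are equal, or adjacent in $G_0$, exactly if $z+\alpha,z'+\alpha$ are equal,
respectively adjacent in $G_1$. Equality and the edges (G2) and (G3) are
plainly invariant under a common shift. For (G4), note that shifts preserve
each $U_v$. Hence for $y\in\partial K$ and $z'\in A$ we have $z'=y+\sigma$ if
and only if $z'+\alpha=y+(\sigma+\alpha)$.

Duplicator maintains a good assignment $\alpha$ such that every pebbled pair
has the form $(z,z+\alpha)$. The domain of $\alpha$ is the union of the sets
$\var(z)$ over the pebbled vertices $z$. She starts with the empty assignment.
When Spoiler picks up a pair, she restricts $\alpha$ accordingly, which leaves
a domain $X$ of size at most $kt$. For every set $S$ of at most $t$ variables,
Lemma~\ref{lem:good} provides a good extension $\alpha_S$ of $\alpha$ to
$X\cup S$. She plays the map $z\mapsto z+\alpha_{\var(z)}$, which is a
bijection by the first observation. If Spoiler chooses $z$, she continues with
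$\alpha_{\var(z)}$. By the second observation she never loses, and
Theorem~\ref{thm:game} applies.
\end{proof}

It remains to show that $G_1$ does not contain $H$. We begin by showing that
an embedding would have to cover the whole frame.

\begin{lemma}\label{lem:rigid}
Let $\varphi$ be an embedding of $H$ into $G_1$, and let
$A':=\varphi^{-1}(A)$.
\begin{enumerate}
\item[(R1)] Every piece $K'$ of $A'$ is mapped into a single set $K^\sigma$,
and $\varphi(\partial K')\subseteq\partial K+\sigma$.
\item[(R2)] $\varphi(A')=A$ and $A'\in\mathcal B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $K^\sigma$ are the components of $G_1-A$, and the neighborhood of
$K^\sigma$ is $\partial K+\sigma$. This gives (R1).

Compose $\varphi$ with the map that sends $(x,\sigma)$ to $x$ for $x\in K$,
and $y+\sigma$ to $y$ for $y\in\partial K$. By (G3) and (G4), this embeds
$H\langle K'\rangle$ into $H\langle K\rangle$ and sends $\partial K'$ into
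$\partial K$. Hence $K'$ satisfies (F1) and (F2), and $A'$ is a $t$-frame.
Since $|A'|\le|A|=a$, it follows that $A'\in\mathcal A$ and $\varphi(A')=A$.

If $K'$ is big, then so is $K$, and $\partial K+\sigma=\partial K$ by (Y1).
Thus $\varphi$ maps the sets counted by $n_{\rho+1}(A')$ injectively to sets
counted by $n_{\rho+1}(A)=\mu_{\rho+1}$. Therefore $A'\in\mathcal B$.
\end{proof}

\begin{lemma}\label{lem:free}
The graph $G_1$ does not contain $H$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is an embedding, and let $A':=\varphi^{-1}(A)$. Let
$K'$ be a critical piece of $A'$, with $K^\sigma$ as in (R1). Then
$|\partial K|\ge\rho$, and there are two cases.
\begin{itemize}
\item $K$ is big. By (Y1) and \eqref{eq:beta}, $\varphi(\partial K')$ is one
of at most $\beta$ \emph{exceptional} sets, namely the $\rho$-element subsets
of big boundaries of $A$.
\item $K$ is critical. Then $\varphi(\partial K')=\partial K+\sigma$, as both
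sets have $\rho$ elements. In particular $\varphi(\partial K')$ contains
$Q(K)\setminus Y$. We say that $K'$ \emph{uses} the anchor $Q(K)$.
\end{itemize}
Choose a $(c-s)$-element subset of each exceptional set. Choose one also of
$Q\setminus Y$ for each used anchor $Q$, which is possible by (Y2). The
preimages of these sets form a $(c-s)$-cover of $A'$, and $A'\in\mathcal B$ by
(R2). By Lemma~\ref{lem:flat}, the number of used anchors is thus at least
\[
\tau_{c-s}-\beta\ \ge\ \frac78N-\frac1{20}N\ >\ \frac45N .
\]
So fewer than $N/5$ anchors are unused, and $N/5\le m/2$ by \eqref{eq:m}.
Hence more than $m/2$ of the anchors $Q_1,\dots,Q_m$ are used.

For each used $Q_e$ choose a piece $K'_e$ of $A'$ that uses it. These pieces
are distinct, since a piece uses at most one anchor. The piece $K'_e$ is
mapped into some $K^{\sigma_e}$, where $K$ belongs to $e$. As $\sigma_e$ is
$1$-admissible, it satisfies $e$. Moreover,
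\[
Y_e+\sigma_e\ \subseteq\ \partial K+\sigma_e\ =\ \varphi(\partial K'_e).
\]
By Lemma~\ref{lem:overlap}, some $h$ of the boundaries $\partial K'_e$ have
$d+2$ common vertices. This contradicts Lemma~\ref{lem:sparse} for the set
$A'$.
\end{proof}

\begin{theorem}\label{thm:general}
For every integer $d\ge1$ there are $t,C\in\mathbb N$ and $\varepsilon>0$ with
the following property. Let $H$ be a $d$-sparse pattern whose smallest
$t$-frames have size $a$, and let $1\le k\le\varepsilon a-1$. Then there are
graphs $G_0\equiv_kG_1$ with at most $C|V(H)|$ vertices such that $G_0$
contains $H$ and $G_1$ does not. In particular, every such $H$ satisfies
$\dim(H)\ge\varepsilon a/2$.
\end{theorem}

\begin{proof}
Take $t$ as above, $C:=q^t$, and
$\varepsilon:=\eta\cdot\min\{1/(10D),\,\delta/(10t)\}$. From
$k+1\le\varepsilon a$ we get $\eta a\ge10D$, so the construction applies. By
\eqref{eq:m} and Lemma~\ref{lem:flat},
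\[
\delta m/4\ \ge\ \delta N/10\ \ge\ \delta\eta a/10\ \ge\ (k+1)t .
\]
Now Lemmas~\ref{lem:equiv} and~\ref{lem:free} give the first statement. The
second is trivial if $\varepsilon a<2$. Otherwise take
$k=\lfloor\varepsilon a\rfloor-1$, which gives
$\dim(H)\ge\lfloor\varepsilon a\rfloor\ge\varepsilon a/2$.
\end{proof}

\section{Excluded Topological Minors, Grids and Walls}\label{sec:apps}

\subsection{Excluded topological minors}

We use the following theorem of Bollob\'as and Thomason~\cite{BT} and of
Koml\'os and Szemer\'edi~\cite{KS}.

\begin{theorem}\label{thm:top}
There is a constant $\kappa$ such that, for every $j\ge1$, every graph of
average degree at least $\kappa j^2$ contains a subdivision of $K_j$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be a link graph of $H$. Replace each edge in $E(L)\setminus E(H)$ by a
path through the piece assigned to it. The pieces are disjoint, so $H$
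contains a subdivision of $L$. Hence $L$ contains no subdivision of $F$. By
Theorem~\ref{thm:top}, $H$ is $d$-sparse for
$d:=\lceil\kappa|V(F)|^2\rceil$.

Take $t$ and $\varepsilon$ from Theorem~\ref{thm:general}, and let $a$ be the
size of a smallest $t$-frame of $H$. Put $\gamma:=\min\{\varepsilon/2,1/t\}$.
Then $\dim(H)\ge\gamma a$, and also $\dim(H)\ge1\ge\gamma t$. The theorem now
follows from \eqref{eq:frame}.
\end{proof}

\subsection{Grids and walls}

The \emph{$(n\times n')$-grid} has vertex set $[n]\times[n']$, and two
vertices are adjacent if they differ by one in one coordinate and agree in the
other. The $(n\times n)$-grid has treewidth $n$ for $n\ge2$. The \emph{wall of
order $n$} arises from the $(n\times2n)$-grid by deleting all edges between
$(i,j)$ and $(i+1,j)$ with $i+j$ odd.

\begin{proof}[Proof of Theorem~\ref{thm:grids}]
The upper bound is $\dim(H)\le|V(H)|$. For the lower bound, both patterns are
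planar, so Theorem~\ref{thm:main} applies with $F=K_5$. Let $t$ and $\gamma$
be its constants.

The $(n\times n)$-grid contains $\lfloor n/(t+1)\rfloor^2$ disjoint subgrids
of side length $t+1$. Similarly, the wall contains $\lfloor n/(t+1)\rfloor^2$
disjoint blocks of $t+1$ consecutive rows and $2(t+1)$ consecutive columns.
Contracting the columns of such a block in consecutive pairs yields the grid
of side length $t+1$. All these subgraphs have treewidth greater than $t$. So
in both cases $\del_t(H)\ge\lfloor n/(t+1)\rfloor^2$, and
$\dim(H)=\Omega(n^2)$.
\end{proof}

\section{Conclusions}\label{sec:con}

Among patterns that exclude a fixed topological minor, $k$-WL can detect only
those of treewidth $O(k)$. In fact, each such detectable pattern has bounded
treewidth after the deletion of $O(k)$ vertices. For grids, walls and all
bounded-degree patterns of linear treewidth, the trivial upper bound
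$|V(H)|$ is therefore optimal up to a constant factor.

The Treewidth Question remains open for arbitrary patterns. We used sparsity
to find many large boundaries, to find vertices that lie in few anchors, and
to rule out heavily overlapping boundaries. Patterns such as bicliques and
subdivided cliques are not $d$-sparse for any fixed $d$, and they seem to need
host graphs in which frame vertices are duplicated as well.

Small treewidth is not sufficient for detection, as long cycles
show~\cite{AFKV}. So our results do not characterize $\mathcal R(k)$, even for
patterns of bounded degree. For those patterns we conjecture that the
detection dimension is bounded on a class exactly if boundedly many vertex
deletions turn each of its members into a graph of maximum degree at most one.

\end{document}
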